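# Vinen's Law and Its Limits in Three-Dimensional Holographic Quantum Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the holographic superfluid on an $AdS_5$ black brane suggest that a vortex tangle of line density $L$ loses energy at a rate proportional to $L^2$, and that $L$ decays with an exponent between $1$ and $3/2$. We treat the full nonlinear bulk equations analytically, at any temperature below $T_c$ and in a periodic box of any size. For a dilute curved tangle of nearly minimal energy, we prove that the time-averaged horizon flux lies between $cL^2\ln\ell$ and $CL^2\ln^3\ell$, where $\ell=L^{-1/2}$. While the tangle keeps this form, $L$ decays as $1/t$ up to logarithms, whatever its initial density. For every smooth solution the energy is at least $\pi\rho_sL$, so the faster decays seen numerically can only be transients. In a superflow $U$ the flux is at least $cU^2L/\ln\ell$, so Vinen's law is not universal.

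---

A turbulent superfluid is threaded by a tangle of quantized vortex lines, whose length per unit volume $L$ falls once the stirring stops. Helium experiments find two decay laws [1]. In quasi-classical turbulence most of the energy sits in flows larger than the line spacing $\ell=L^{-1/2}$, and $L\propto t^{-3/2}$. In ultra-quantum turbulence it sits close to the lines, and $L\propto t^{-1}$.

Both laws are usually explained with Vinen's formula [2] for the energy lost per unit volume and time,
$$\mathcal D=\nu L^2. \tag{1}$$
At finite temperature this formula rests on phenomenological friction. In Schwarz's filament model, $\nu$ is proportional to the friction coefficient, the mean square curvature in units of $\ell$, and $\ln^2\ell$ [3].

A holographic superfluid [4] needs no friction coefficient, because its dissipation is the energy flux through a black hole horizon [5]. Zeng, Xia, Yang, Tian and Tsubota [6] simulated the three-dimensional model at $T=0.83T_c$. They found $L\sim t^{-\alpha}$ and $\mathcal D\sim t^{-2\alpha}$, with $\alpha=1$, $1.3$ or $1.5$ according to the initial density. They attributed Eq. (1) to reconnections and conjectured that it is universal. Other simulations have studied spectra, quenches and, in two dimensions, backreaction [7], and vortex friction has been extracted numerically [8]. We know of no derivation of Eq. (1) from the bulk equations.

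In this Letter we give one, up to logarithms, and identify a regime where the law fails. The proofs are in the Supplementary materials. They adapt the division by a ground state [9], the red-shift estimate [10], the Kohn–Otto comparison of displacement with dissipation [11], and Ginzburg–Landau lower bounds and their inner variations [12,13].

We use the probe model of Ref. [6], with Lagrangian $-\frac14F^2-|D\Psi|^2-m^2|\Psi|^2$, $m^2=-3$, and no boundary sources. The metric is
$$ds^2=u^{-2}\big[-f\,dt^2-2(1-f)\,dt\,du+(2-f)\,du^2+d\mathbf x^2\big],\qquad f=1-u^4 .$$
Our $t$ is the ingoing time of Ref. [6] plus $u$, so its slices are spacelike. Brackets $\langle\cdot\rangle$ denote the average over the box. We consider smooth solutions, as the simulations do. The constants $c,C>0$ never depend on the box and, unless stated, depend only on the temperature.

Let $(\Psi_0>0,A_0)$ be the uniform superfluid, and set $K=\Psi_0^2/u^3$. Write $\Psi=\Psi_0w$ and $A=A_0+a$, with $a_u=0$. From now on $F=da$ and $D=\partial-ia$. The energy above equilibrium is $\mathcal E=\int_0^1\langle e\rangle du$, where
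$$e=K\big[(2-f)|D_tw|^2+f|D_uw|^2+|D_iw|^2\big]+\frac{(2-f)F_{ti}^2+fF_{ui}^2+F_{tu}^2+\frac12F_{ij}^2}{2u}.$$
It obeys
$$\dot{\mathcal E}=-\mathcal D,\qquad \mathcal D=\big\langle 2K|D_tw|^2+F_{ti}^2\big\rangle_{u=1}. \tag{2}$$
Up to normalization, $\mathcal D$ is the flux measured in Ref. [6]. We also need a version of the energy without the red-shift factor $f$,
$$\mathcal N=\mathcal E+\int_0^1\langle n\rangle du,\qquad n=K|D_uw|^2+F_{ui}^2/2u .$$

We locate vortices with a radial average of the condensate. Let $b(u)$ be the regular solution of $(fb'/u)'=2Kb$ with $b(0)=1$. The superfluid stiffness is $\rho_s=\int_0^12Kb\,du$. Define
$$\hat w=\frac{w}{\max(1,|w|)},\qquad \psi=\frac1{\rho_s}\int_0^12Kb\,\hat w\,du,\qquad \mathbf j=\mathrm{Im}\,\psi^*\nabla\psi .$$
Let $L$ be the length per unit volume of the curve $\psi=z$, averaged over $z$ in the unit disc. For well-formed cores each such curve follows a vortex line, so $L$ is the usual line density.

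The force is measured with a static, divergence-free field $X(\mathbf x)$:
$$\mathcal F_X=\langle\Sigma_{ij}\partial_iX_j\rangle,\qquad \Sigma_{ij}=\int_0^1\Big\{2K\,\mathrm{Re}[(D_iw)^*D_jw]+u^{-1}F_i{}^MF_{jM}\Big\}du .$$
Indices are raised with $h_{MN}=u^2g_{MN}$. For a time window $I=[t_0,t_0+\tau]$ we write $\Delta=\int_I\mathcal D\,dt$ and $\mathcal N_0=\mathcal N(t_0)$.

**Theorem 1.** *Every smooth solution satisfies*
$$\mathcal E\ge\pi\rho_sL. \tag{3}$$
*Moreover, if $\tau\ge1$, $\nabla\cdot X=0$ and $|X|\le1$, then*
$$\sup_{t\in I}\big|\langle X\cdot[\mathbf j(t)-\mathbf j(t_0)]\rangle\big|+\Big|\int_I\mathcal F_X\,dt\Big|\le C\big(\sqrt{\tau\mathcal N_0\Delta}+\mathcal N_0\big). \tag{4}$$

The first term in Eq. (4) measures the area swept by the vortex lines, and the second measures the impulse acting on them. Both have to be paid for with horizon flux.

Inequality (3) already limits the fast decays. Suppose that the fluid returns to rest, so that $\mathcal E(t)=\int_t^\infty\mathcal D$. Suppose also that $L(t)=At^{-\alpha}$ with $\alpha>1/2$, and that from time $t$ on the flux stays below the corresponding Vinen value $\nu A^2t^{-2\alpha}$. Then Eq. (3) gives
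$$t\,L(t)\ge(2\alpha-1)\,\pi\rho_s/\nu. \tag{5}$$
For $\alpha>1$ the left side tends to zero. The pairs $(t^{-1.5},t^{-3})$ and $(t^{-1.3},t^{-2.6})$ must therefore end, at the latest when Eq. (5) is saturated. Such a crossover was anticipated in Ref. [6].

We now describe an ultra-quantum tangle. Let $\Gamma$ be a union of smooth closed oriented curves, with length $L_\Gamma=\ell^{-2}$ per unit volume. Denote its tangent by $\mathbf s'$, its curvature vector by $\mathbf s''$, and the average along it by $[\cdot]_\Gamma$. Put
$$\Lambda=\ln\ell,\qquad \mathcal E_\Gamma=\pi\rho_s\Lambda L_\Gamma,\qquad d=\ell\sup_{|\nabla\times Y|\le1}\Big|\frac{\langle Y\cdot\nabla\times\mathbf j\rangle}{2\pi}-L_\Gamma[Y\cdot\mathbf s']_\Gamma\Big| .$$
Thus $d$ is the mean displacement of the vortex lines from $\Gamma$, in units of $\ell$. A state is a *regular tangle* with parameters $r,k,M,B,\epsilon$ if some $\Gamma$ has the following properties.

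- **(T1) Separation.** $|\mathbf s''|\le1/(2r\ell)$, and the normal discs of radius $2r\ell$ are disjoint.
- **(T2) Curvature.** $[X\cdot\mathbf s'']_\Gamma\ge k/\ell$ for some divergence-free $X$ with $|X|\le1$, $|\nabla X|\le M/\ell$ and $|\nabla^2X|\le M/(r\ell^2)$.
- **(T3) Energy in the lines.** $d\le\epsilon r$, $\mathcal E\le(1+\epsilon)\mathcal E_\Gamma$ and $\mathcal N\le B\mathcal E_\Gamma$.

Every smooth embedded $\Gamma$ that is not made of straight lines satisfies (T1) and (T2) for some positive parameters. States satisfying (T3) are constructed in Sec. IV.

**Theorem 2.** *Fix $r,k,M,B>0$. There are $\epsilon>0$ and $\ell_*$ with the following property. If the state at time $t_0$ is a regular tangle with $\ell\ge\ell_*$, then*
$$c\,k^2\Lambda\,L_\Gamma^2\le\frac{\Delta}{\tau}\le C\,r^{-2}\Lambda^3L_\Gamma^2\qquad\text{for}\quad \frac{\epsilon r^2\ell^2}{\Lambda^2}\le\tau\le\frac{\epsilon r\ell^2}{k\Lambda}. \tag{6}$$
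*Here $c$ and $C$ depend only on the temperature and on $B$.*

This is Vinen's law with the exponent $2$ proved, under conditions on the initial state alone. The two bounds bracket Schwarz's factor $\Lambda^2$. The lower bound comes from curvature and does not use reconnections. It already holds on the shortest window, in which the mean displacement of the lines stays far below their separation.

**Corollary.** *Suppose that the state is a regular tangle throughout $[0,t]$, with fixed parameters as in Theorem 2 and $\ell\ge\ell_*$. Then $L_\Gamma(t)\le C/t$. If also $\mathcal E(t)\le\mathcal E(0)/2$, then*
$$\frac{c}{t\ln^2t}\le L_\Gamma(t)\le\frac Ct .$$
*The constants depend on the parameters but not on the initial density.*

The quasi-classical explanation of $t^{-3/2}$ needs Eq. (1) to hold when a large-scale flow carries most of the energy. Filament theory suggests that friction against a normal fluid at rest spoils this [14]. We prove that it does for a uniform superflow $\mathbf U$. Here $w$, $\mathcal N$ and $d$ are defined relative to the flowing equilibrium (Sec. I).

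**Theorem 3.** *Fix $k,M,B>0$. Suppose that $[X\cdot(\mathbf U\times\mathbf s')]_\Gamma\ge kU$ for some divergence-free $X$ with $|X|\le1$ and $|\nabla X|\le M/\ell$. Suppose that $d\le k/(4M)$ and $\mathcal N\le B\mathcal E_\Gamma$ at time $t_0$. If $\ell$ is large and $C\Lambda/\ell\le U\le c/\Lambda$, then*
$$\Delta/\tau\ge c\,U^2L_\Gamma/\Lambda\qquad\text{for }\tau=c_0/U^2. \tag{7}$$
*Here $c_0$ depends on the temperature, and $c,C$ also depend on $k,M,B$.*

The condition on $X$ says that the lines are not parallel to the flow. For $U=\ell^{-\gamma}$ with $0<\gamma<1$, the flux exceeds $L_\Gamma^2$ by a power of $\ell$.

| | Ref. [6] | This work |
|---|---|---|
| Ultra-quantum flux | $\propto L^2$ | between $cL^2\Lambda$ and $CL^2\Lambda^3$ |
| Ultra-quantum decay | $t^{-1}$ | between $c/(t\ln^2t)$ and $C/t$ while regular |
| Exponents $1.3$ and $1.5$ | observed | transient, limited by Eq. (5) |
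| Flow-dominated flux | $\propto L^2$ conjectured | at least $cU^2L/\Lambda$ in a uniform flow |

In summary, the bulk equations imply Vinen's law up to logarithms for dilute curved tangles, and they violate it in a strong superflow.

Several points remain open. We assume smoothness and do not prove global existence. The powers of $\Lambda$ in Eq. (6) do not match. The Corollary assumes that regularity persists, and Theorem 3 does not cover nonuniform eddies. Finally, Theorems 2 and 3 concern large $\ell$. Only Theorem 1 applies at the densities simulated in Ref. [6], and it allows the exponents reported there over a finite window.

---

# Supplementary materials

## I. Bulk equations and the force identity

We have $\det h=-1$, $h^{tt}=-(2-f)$, $h^{tu}=-(1-f)$ and $h^{uu}=f$. For the full fields $(\Psi,A)$, the equations of motion are
$$D_M(u^{-3}D^M\Psi)=m^2u^{-5}\Psi,\qquad \partial_M(u^{-1}F^{MN})=-2u^{-3}\,\mathrm{Im}(\Psi^*D^N\Psi).$$

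To cover Theorem 3 we let the reference solution carry a superflow. Its scalar is $\Psi_0(u)e^{i\mathbf U\cdot\mathbf x}$, and
$$A_0=\phi(u)\big[dt+(1-f)f^{-1}du\big]+(1-b)\,\mathbf U\cdot d\mathbf x .$$
We take the standard equilibrium branch [4] as given. For $T<T_c$ it depends smoothly on small $U$, and $\Psi_0/u^3$ and $\phi/f$ are smooth and positive on $[0,1]$. Hence $K$ and $\varrho=2K\phi/f$ are both comparable to $u^3$. The equation for $b$ gives $0<b\le1$ and
$$-\frac{fb'}{u}=\int_u^12Kb,\qquad \rho_s=\int_0^1\Big(2Kb^2+\frac{fb'^2}{u}\Big)du. \tag{S1}$$

Set $\Psi=\Psi_0e^{i\mathbf U\cdot\mathbf x}w$ and $A=A_0+a$. Smoothness means that $w$ and $a$ are smooth on $0\le u\le1$, with $a_u=0$ and $a=O(u^2)$. A constant shift of the chemical potential is removed by a gauge transformation. Subtracting the reference equations gives
$$D_M(KD^Mw)=iJ^MD_Mw,\qquad \partial_M(u^{-1}F^{MN})=-2K\,\mathrm{Im}(w^*D^Nw)+J^N(|w|^2-1), \tag{S2}$$
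where $J^t=-\varrho$, $J^u=0$ and $\mathbf J=-2Kb\,\mathbf U$.

Define
$$\mathscr L=K(D^Mw)^*D_Mw+\frac{F^{MN}F_{MN}}{4u},$$
$$\Theta^M{}_N=2K\,\mathrm{Re}[(D^Mw)^*D_Nw]+u^{-1}F^{MR}F_{NR}-\delta^M_N\mathscr L .$$
Equations (S2), the relation $[D_M,D_N]=-iF_{MN}$ and the Bianchi identity give
$$\partial_M\Theta^M{}_N=J^M\big\{2\,\mathrm{Im}[(D_Mw)^*D_Nw]+(1-|w|^2)F_{MN}\big\}-\partial'_N\mathscr L .$$
Here $\partial'$ acts only on the coefficients $K$, $u^{-1}$ and $h^{MN}$. The expression in braces is the exterior derivative of $\mathrm{Im}(w^*Dw)+a$.

To control large $|w|$, split this one-form as $P+W$, where $P=\mathrm{Im}(\hat w^*D\hat w)+a$. Put $\Omega=dP$ and $\zeta=|w|-1$. Since $|D_M\hat w|\le|D_Mw|$,
$$|\Omega_{MN}|\le2|D_Mw||D_Nw|+2|\zeta||F_{MN}|,\qquad |W_M|\le2|\zeta||D_Mw|. \tag{S3}$$
The tensor $\hat\Theta^M{}_N=\Theta^M{}_N-J^MW_N+\delta^M_NJ^RW_R$ then satisfies
$$\partial_M\hat\Theta^M{}_N=J^M\Omega_{MN}+(\partial_NJ^M)W_M-\partial'_N\mathscr L. \tag{S4}$$
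The term $J^M\Omega_{MN}$ is the exact Magnus force. The fluxes $\hat\Theta^u{}_t$ and $\hat\Theta^u{}_i$ vanish at $u=0$.

We need the following components. Let $g=K|D_iw|^2+(F_{tu}^2+\frac12F_{ij}^2)/2u$ and $\mathcal G=\langle g\rangle_{u=1}$. Then
$$\Theta^t{}_t=-e,\qquad \Theta^u{}_u=e-2g,\qquad \Theta^t{}_u=-2(1-f)n+O(\sqrt{en}).$$
For $u\ge1/2$ we have $\partial'_u\mathscr L=f'n+O(e+\sqrt{en})$. On the horizon,
$$-\Theta^u{}_t=e-g=2K|D_tw|^2+F_{ti}^2,$$
$$\Theta^u{}_i=-2K\,\mathrm{Re}[(D_tw)^*D_iw]-F_{tj}F_{ij}+F_{ut}F_{ti}.$$

The $t$ component of Eq. (S4) is
$$\frac d{dt}\Big[\mathcal E-\int_0^1J^i\langle P_i+W_i\rangle du\Big]=-\mathcal D. \tag{S5}$$
For $U=0$ this is Eq. (2).

## II. The order parameter and the line tension

Put
$$Q_{ij}=\mathrm{Re}(\partial_i\psi^*\partial_j\psi),\qquad \Pi_{ij}=\int_0^1\Big\{2K\,\mathrm{Re}[(D_iw)^*D_jw]+\frac fuF_{ui}F_{uj}\Big\}du .$$

**Lemma 1.** *The matrix $\Pi-\rho_sQ$ is nonnegative at every point. Moreover,*
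$$\int_0^1K\big\langle\zeta^2+|\hat w-\psi|^2+|\mathbf a|^2+|\nabla\hat w|^2\big\rangle du+\big\langle(1-|\psi|^2)^2\big\rangle\le C\mathcal E, \tag{S6}$$
*and $\langle\zeta^2\rangle_{u=1}\le C\sqrt{\mathcal E\mathcal N}$.*

*Proof.* Let $x$ be any fixed spatial direction. Then $|\partial_x\hat w|\le|D_xw|+|a_x|$ and $|a_x|\le\int_0^u|F_{ux}|$. Exchanging the order of integration and using Eq. (S1),
$$\rho_s|\partial_x\psi|\le\int_0^1\Big(2Kb\,|D_xw|+\frac{f|b'|}u|F_{ux}|\Big)du\le\sqrt{\rho_s\Pi_{xx}} .$$
The last step is Cauchy–Schwarz. This proves the first claim.

The function $K(u)\big|\int_{1/2}^u(fK)^{-1}\big|$ is integrable on $(0,1)$. So Cauchy–Schwarz also gives, for any $v(u)$,
$$\int_0^1K|v-v(\tfrac12)|^2du\le C\int_0^1fK|v'|^2du. \tag{S7}$$
With $v=\hat w$ this bounds the term $\hat w-\psi$ in Eq. (S6). Similarly, $\int K|\mathbf a|^2\le C\int fF_{ui}^2/u$, which bounds the terms $\mathbf a$ and $\nabla\hat w$.

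For $\zeta$ we use the Gauss law, the $t$ component of Eq. (S2):
$$\varrho(|w|^2-1)=-2K\,\mathrm{Im}(w^*D^tw)-\partial_M(u^{-1}F^{Mt}).$$
Let $H=(|w|-1)/(|w|+1)$. Then
$$(|w|^2-1)H=\zeta^2,\qquad |H|+|wH|=|\zeta|,\qquad |\partial_MH|\le2|D_Mw|.$$
Choose a cutoff $\chi(u)$, compactly supported in $(0,1)$ and equal to $1$ on $[\frac13,\frac23]$. Multiply the Gauss law by $\chi^2H$ and integrate by parts:
$$\int\chi^2\langle\zeta^2\rangle\le C\mathcal E+C\Big(\mathcal E\int\chi^2\langle\zeta^2\rangle\Big)^{1/2}.$$
Hence $\int\chi^2\langle\zeta^2\rangle\le C\mathcal E$. Equation (S7) with $v=\zeta$ extends this to $\int K\langle\zeta^2\rangle\le C\mathcal E$.

The last term of Eq. (S6) follows from $0\le1-|\psi|\le|\psi-\hat w|+|\zeta|$. The horizon bound follows from $\zeta^2|_{u=1}\le C\int_{1/2}^1(\zeta^2+|\zeta||D_uw|)du$. ∎

The coarea formula now gives
$$\pi L=\langle|\nabla\mathrm{Re}\,\psi\times\nabla\mathrm{Im}\,\psi|\rangle\le\tfrac12\langle\mathrm{tr}\,Q\rangle\le\langle\mathrm{tr}\,\Pi\rangle/(2\rho_s)\le\mathcal E/\rho_s ,$$
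which is Eq. (3).

## III. Swept area and force from the horizon flux

We prove Eq. (4) for small $U$ and $1\le\tau\le c_0/U^2$, with the force
$$\mathcal F_X=\int_0^1\big\langle\hat\Theta^i{}_j\partial_iX_j+J^iX_j\Omega_{ij}\big\rangle du. \tag{S8}$$
For $U=0$ there is no upper limit on $\tau$, and this is the force in the main text because $\nabla\cdot X=0$. Set $\mathcal M=\mathcal N_0+\sup_I\mathcal E+\Delta$.

**Red shift.** Let $\chi(u)\ge0$ vanish for $u\le\frac12$ and equal $1$ for $u\ge\frac34$. Put $\mathcal R=-\int\chi\langle\hat\Theta^t{}_u\rangle du$. Since $n\le Ce$ for $u\le\frac34$,
$$c\mathcal N-C\mathcal E\le\mathcal R\le C\mathcal N .$$

Multiply the $u$ component of Eq. (S4) by $\chi$ and integrate. The horizon term is
$$\mathcal D-\mathcal G+\langle J^MW_M\rangle_{u=1}\le2\mathcal D-\tfrac12\mathcal G+C\sqrt{\mathcal E\mathcal N}.$$
By Eq. (S3) and Lemma 1, every bulk term other than $\chi f'n$ is $O(\sqrt{\mathcal E\mathcal N})$. Therefore
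$$\dot{\mathcal R}+\tfrac12\mathcal G\le2\mathcal D+\int\chi f'\langle n\rangle du+C\sqrt{\mathcal E\mathcal N}.$$
Because $f'=-4u^3$, the integral is at most $-c\mathcal N+C\mathcal E$. So $\dot{\mathcal R}+\frac12\mathcal G+c\mathcal R\le2\mathcal D+C\mathcal E$, and Gronwall's inequality gives
$$\sup_I\mathcal N\le C\mathcal M,\qquad \int_I\mathcal G\,dt\le C\tau\mathcal M. \tag{S9}$$

**Swept area.** Let $p(t,u)=\langle X\cdot\mathbf P\rangle$. Since $\nabla\cdot X=0$,
$$\partial_tp=\langle X_i\Omega_{ti}\rangle,\qquad \partial_up=\langle X_i\Omega_{ui}\rangle .$$
On the horizon, Eq. (S3) gives $|\partial_tp|\le C\sqrt{\mathcal D(\mathcal G+\mathcal N)}$. Hence
$$|p(t,1)-p(t_0,1)|\le C\sqrt{\tau\mathcal M\Delta}\qquad(t\in I). \tag{S10}$$

To compare $p$ with $\mathbf j$, write $\mathbf P=\mathrm{Im}\,\hat w^*\nabla\hat w+(1-|\hat w|^2)\mathbf a$. Integration by parts gives
$$\big\langle X\cdot(\mathbf j-\mathrm{Im}\,\hat w^*\nabla\hat w)\big\rangle=\big\langle X\cdot\mathrm{Im}[(\psi-\hat w)^*\nabla(\psi+\hat w)]\big\rangle .$$
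Lemma 1 then proves the first of the two estimates
$$\int_0^1K\,|p-\langle X\cdot\mathbf j\rangle|\,du\le C\mathcal E,\qquad \int_0^1K\,|p-p(t,1)|\,du\le C\mathcal N. \tag{S11}$$
The second follows from $\int_0^uK\le CK(u)$ and $\int K\langle|\Omega_{ui}|\rangle du\le C\mathcal N$. Together they give $\langle X\cdot\mathbf j\rangle=p(t,1)+O(\mathcal N)$.

**Bound on $\mathcal M$.** For $U=0$, Eq. (2) gives $\mathcal M\le3\mathcal N_0$. Otherwise, insert Eqs. (S9)–(S11) with $X=\mathbf U/U$ into Eq. (S5). This gives $\mathcal M\le3\mathcal N_0+CU\sqrt\tau\,\mathcal M$. For small $c_0$ we conclude in both cases that
$$\sup_I\mathcal N+\Delta\le C\mathcal M\le C'\mathcal N_0. \tag{S12}$$
With Eq. (S10), this bounds the first term of Eq. (4).

**Force.** Contracting the spatial components of Eq. (S4) with $X$ gives
$$\mathcal F_X=\frac d{dt}\int_0^1\big(\langle X_j\hat\Theta^t{}_j\rangle+\varrho\,p\big)du+\langle X_j\Theta^u{}_j\rangle_{u=1}.$$
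The radial integral equals $p(t,1)\int\varrho\,du+O(\mathcal N)$. The horizon term is at most $C\sqrt{\mathcal D\mathcal G}$. Integrating over $I$ and using Eqs. (S9), (S10) and (S12) completes the proof of Theorem 1. ∎

## IV. Preparing a regular tangle

Take a smooth $\Gamma$ with zero net circulation, and dilate it together with the box. Let $\theta$ be a harmonic phase that winds once around $\Gamma$. Choose $w$ independent of $u$, equal to $e^{i\theta}$ outside tubes of unit radius, and going to zero on $\Gamma$ with bounded derivatives and $|w|\le1$. Then $\psi=w$.

Set $\mathbf a=(1-b)\mathbf j$ and $D_tw=F_{ti}=0$. Obtain $F_{tu}$ by integrating the Gauss law from $u=0$. Higher-order compatibility conditions at $u=0$ can be met by a change near the boundary of arbitrarily small energy.

Outside the cores $F_{tu}=F_{ij}=0$, and Eq. (S1) gives $\int e\,du=\frac12\rho_s|\nabla\theta|^2$. The cores contribute $O(\ell^{-2})$. The usual logarithmic energy of a line vortex therefore gives
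$$\mathcal E=\mathcal E_\Gamma+O(\ell^{-2}),\qquad \mathcal N\le C\mathcal E,\qquad d=O(1/\ell).$$
So (T3) holds for any $\epsilon$ once $\ell$ is large, with $B$ depending only on the temperature. The same data, taken relative to the flowing equilibrium, serve for Theorem 3.

## V. Dissipation of a regular tangle

Here $U=0$, and constants may depend on $B$. The symbol $o(1)$ denotes a term that vanishes as $\ell\to\infty$ at fixed parameters, uniformly in $\Gamma$ and the box.

We use the following theorem of Jerrard and Soner [12]. On a smooth bounded planar domain, let
$$E_\varepsilon(v)=\int\tfrac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4\varepsilon^2},\qquad \mathrm{Jac}\,v=\mathrm{Im}(\partial_1v^*\partial_2v).$$
Suppose that $E_\varepsilon(v_\varepsilon)\le C|\ln\varepsilon|$ as $\varepsilon\to0$. Then, along a subsequence, $\mathrm{Jac}\,v_\varepsilon\to\pi\sum_ad_a\delta_{y_a}$ against compactly supported Lipschitz functions. The sum is finite, the $d_a$ are integers, and $\liminf E_\varepsilon/|\ln\varepsilon|\ge\pi\sum|d_a|$.

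**Lemma 2.** *On the disc $|y|<3/2$, let $\varphi=(1-|y|)_+$ and $q=\pi^{-1}\int\varphi\,\mathrm{Jac}\,v$. Given $\eta>0$, the following holds for all small $\varepsilon$, all $v\in H^1$, and all constant symmetric matrices $\frac12\le G'\le2$:*
$$\int\frac\varphi2\,G'_{ab}\mathrm{Re}(\partial_av^*\partial_bv)+\eta E_\varepsilon(v)\ge|\ln\varepsilon|\Big[\pi\sqrt{\det G'}\,\min(1,q)-\eta\Big].$$

*Proof.* If this fails along a sequence $\varepsilon\to0$, then $E_\varepsilon\le2\pi|\ln\varepsilon|/\eta$. Pass to a subsequence along which $G'$ and the Jacobians converge. Then $q\to\sum d_a\varphi(y_a)$.

Apply the lower bound of Ref. [12] in a small disc around each $y_a$ with $\varphi(y_a)>0$, after the linear change of variables that turns the limit of $G'$ into the identity. The positive coefficient of the potential only rescales $\varepsilon$. On shrinking the discs, the left side divided by $|\ln\varepsilon|$ has lower limit at least $\pi\sqrt{\det G'}\sum|d_a|\varphi(y_a)$. This is a contradiction. ∎

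**Lemma 3.** *Assume (T1) and $\mathcal E\le2\mathcal E_\Gamma$. Let $S(\mathbf x)$ be symmetric and traceless, with $|S|\le\lambda\le\frac14$ and $|\nabla S|\le\lambda/(r\ell)$. Then*
$$\frac{\rho_s}2\big\langle(\delta_{ij}+S_{ij})Q_{ij}\big\rangle\ge\mathcal E_\Gamma\Big\{1-\tfrac12[\mathbf s'\cdot S\mathbf s']_\Gamma-C\lambda^2-Cd/r-o(1)\Big\}.$$

*Proof.* Use the arclength $s$ and a normal displacement $z$ as coordinates near $\Gamma$. The volume element is $(1-\mathbf s''\cdot z)\,ds\,d^2z$. For $G=1+S$ and $|z|\le r\ell$,
$$(1-\mathbf s''\cdot z)\,G(s,z)\ge\Big(1-\frac{|z|}{2r\ell}\Big)^2G(s,0)\ge\varphi\Big(\frac z{r\ell}\Big)G(s,0).$$
Minimizing the quadratic form $G(s,0)$ over the tangential derivative leaves its Schur complement $G'$ on the normal plane. Since $\mathrm{tr}\,S=0$,
$$\sqrt{\det G'}=\sqrt{\det G/(\mathbf s'\cdot G\mathbf s')}\ge1-\tfrac12\,\mathbf s'\cdot S\mathbf s'-C\lambda^2 .$$

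Apply Lemma 2 to $\psi$ on each normal disc, with $y=z/(r\ell)$ and $\varepsilon=1/(r\ell)$. By Lemma 1, $[E_\varepsilon]_\Gamma\le C\ell^2\mathcal E\le C\Lambda$. The terms containing $\eta$ are therefore at most $C\eta\Lambda$ on average, and $\eta$ is arbitrary.

It remains to bound $q(s)$. In the definition of $d$, take $Y=\beta(s)\,\varphi\,\nabla s$ with $\beta$ smooth and $|\beta|\le1$. Lipschitz fields are admissible by mollification. The curl $\beta\,\nabla\varphi\times\nabla s$ contains no derivative of $\beta$, and its size is at most $2/(r\ell)$.

Since $\nabla s=\mathbf s'/(1-\mathbf s''\cdot z)$, we have $\langle Y\cdot\nabla\times\mathbf j\rangle=2\pi L_\Gamma[\beta q]_\Gamma$. Also $[Y\cdot\mathbf s']_\Gamma=[\beta]_\Gamma$. Taking the supremum over $\beta$ gives $[\,|q-1|\,]_\Gamma\le2d/r$. Finally, $\min(1,q)\ge1-|q-1|$. ∎

**The force on the lines.** Keep $\Gamma$ and the field $X$ of (T2) fixed during $I$. By Eqs. (2) and (S12), $\mathcal E\le(1+\epsilon)\mathcal E_\Gamma$ and $\mathcal N\le C\mathcal E_\Gamma$ throughout. Lemma 3 with $S=0$ gives
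$$0\le\mathcal E-\tfrac12\rho_s\langle\mathrm{tr}\,Q\rangle\le\delta\,\mathcal E_\Gamma,\qquad \delta=\epsilon+Cd/r+o(1).$$
This surplus bounds $\langle\mathrm{tr}(\Pi-\rho_sQ)\rangle$ and $\int u^{-1}\langle F_{ti}^2+F_{ij}^2\rangle du$, up to constants. On the other hand,
$$\Sigma_{ij}-\Pi_{ij}=\int_0^1\frac{du}u\Big[F_{ik}F_{jk}-(2-f)F_{ti}F_{tj}-(1-f)(F_{ti}F_{uj}+F_{tj}F_{ui})\Big].$$
Since $\Pi-\rho_sQ\ge0$, it follows that $\langle|\Sigma-\rho_sQ|\rangle\le C\sqrt\delta\,\mathcal E_\Gamma$ for $\delta\le1$.

Now let $\delta\le1/16$. Apply Lemma 3 with $\lambda=\sqrt\delta$ and $S_{ij}=\lambda\ell(\partial_iX_j+\partial_jX_i)/(2M)$. Integration by parts along $\Gamma$ gives
$$[\mathbf s'\cdot S\mathbf s']_\Gamma=-\frac{\lambda\ell}M[X\cdot\mathbf s'']_\Gamma\le-\frac{\lambda k}M .$$
Subtracting the upper bound on $\frac12\rho_s\langle\mathrm{tr}\,Q\rangle$ leaves $\frac12\rho_s\langle S_{ij}Q_{ij}\rangle\ge\mathcal E_\Gamma(\lambda k/2M-C\delta)$. Therefore
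$$\mathcal F_X\ge\frac{\mathcal E_\Gamma}\ell\big(k-CM\sqrt\delta\big). \tag{S13}$$

**Proof of Theorem 2.** Let $Z=\ell\sqrt{\tau\mathcal E_\Gamma\Delta}$. The field $\nabla\times Y$ in the definition of $d$ is divergence-free, so Eq. (4) gives
$$d(t)\le\epsilon r+CZ+o(1)\qquad(t\in I). \tag{S14}$$
Fix $\epsilon$ to be a sufficiently small multiple of $(k/M)^2$. Note that (T2) implies $k\le M$.

For the lower bound we claim that $Z\ge c\,k\tau\mathcal E_\Gamma$. If $Z\ge\epsilon r$, this follows from the upper limit on $\tau$. If $Z<\epsilon r$, then $\delta\le C\epsilon$ throughout $I$ for large $\ell$, and Eq. (S13) gives $\mathcal F_X\ge k\mathcal E_\Gamma/2\ell$. Equation (4) then yields
$$\tfrac12k\tau\mathcal E_\Gamma\le CZ+C\ell\,\mathcal E_\Gamma .$$
The last term is negligible because $\tau/\ell\to\infty$, which proves the claim. Squaring it gives $\Delta/\tau\ge ck^2\mathcal E_\Gamma/\ell^2$, the lower bound in Eq. (6).

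For the upper bound, apply Lemma 3 with $S=0$ at time $t_0+\tau$. With (T3) and Eq. (S14),
$$\Delta=\mathcal E(t_0)-\mathcal E(t_0+\tau)\le C\mathcal E_\Gamma(\epsilon+Z/r).$$
Since $Z\propto\sqrt\Delta$, Young's inequality gives
$$\Delta\le C\epsilon\,\mathcal E_\Gamma+C\tau\ell^2\mathcal E_\Gamma^3/r^2 .$$
The lower limit on $\tau$ bounds the first term by a constant times the second. This is the upper bound in Eq. (6). ∎

On the shortest window these estimates give $\Delta\le C\epsilon\,\mathcal E_\Gamma$ and $d\le C\epsilon r$.

## VI. Decay over long times

Constants here may depend on all the parameters. For a regular tangle, Lemma 3 and (T3) show that $\mathcal E$ is comparable to $\Lambda/\ell^2$. Hence $\Lambda$ is comparable to $|\ln\mathcal E|$.

The longest window in Eq. (6) lasts at most $C/\mathcal E$ and removes at least $c\,\mathcal E/|\ln\mathcal E|$. So halving the energy takes a time at most $C|\ln\mathcal E|/\mathcal E$. Summing over the successive halvings before time $t$ gives a geometric series:
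$$t\le C\,|\ln\mathcal E(t)|/\mathcal E(t)\le C\ell(t)^2 .$$

The shortest window removes at most $C\epsilon\,\mathcal E$, which is less than $\mathcal E/2$. Start it at the time when the energy equals $2\mathcal E(t)$. This gives $t\ge c\,\ell(t)^2/\ln^2\ell(t)$. The two inequalities prove the Corollary. ∎

## VII. A tangle in a superflow

Constants here may depend on $k$, $M$ and $B$. For $\tau=c_0/U^2$, Eq. (S12) gives $\sup_I\mathcal N+\Delta\le C\Lambda/\ell^2$. By Eq. (4), $d$ changes by at most $C\Lambda/(U\ell)$. The lower limit on $U$ therefore ensures $d\le k/(2M)$ throughout $I$.

The stress term in Eq. (S8) is $O(\Lambda/\ell^3)$. For the other term, put
$$X'=(\mathbf U\cdot\nabla)X=\nabla\times(X\times\mathbf U).$$
This field is divergence-free, and $|X'|\le UM/\ell$. Integration by parts and Eq. (S11) give
$$\int_0^1J^i\langle X_j\Omega_{ij}\rangle du=\int_0^12Kb\,\langle X'\cdot\mathbf P\rangle du=\rho_s\langle X'\cdot\mathbf j\rangle+O(U\Lambda/\ell^3).$$
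Taking $Y=X\times\mathbf U$ in the definition of $d$,
$$\langle X'\cdot\mathbf j\rangle\ge\frac{2\pi U}{\ell^2}(k-Md)\ge\frac{\pi kU}{\ell^2}.$$
Since $U\ell/\Lambda$ exceeds a large constant, $\mathcal F_X\ge cU/\ell^2$. Equation (4) becomes
$$\frac{cU\tau}{\ell^2}\le\frac{C\sqrt{\tau\Lambda\Delta}}\ell+\frac{C\Lambda}{\ell^2}.$$
The upper limit on $U$ makes $U\tau/\Lambda$ large, so the last term can be absorbed. Squaring gives Eq. (7). ∎
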